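\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\Crit}{\mathcal C}
\newcommand{\dc}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\dist}{dist}

\subjclass{Primary: 37E05; Secondary: 37A25, 37D25, 60F05}
\title[Decay of correlations from a moment inequality]
{Decay of correlations for multimodal maps from a moment inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Bruin, Luzzatto and van Strien
on invariant densities, rates of mixing and the Central Limit Theorem for
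multimodal maps with a summability condition along the critical orbits.
Binding periods, itineraries and counting arguments are replaced by a
linear recursive inequality for a negative moment of the distance to the
critical set. The proof gives superpolynomial decay under the summability
condition alone, and loses nothing in the stretched exponential exponent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of results}

Let $I$ be a compact interval or the circle. We consider a $C^1$ map
$f:I\to I$ which is $C^3$ off a finite nonempty critical set $\Crit$, and
whose periodic orbits are all hyperbolic repelling. The critical points
have a common order $\ell>1$: near each $c\in\Crit$,
\[
f(x)=f(c)\pm|\phi(x-c)|^\ell ,
\]
where $\phi$ is a $C^3$ diffeomorphism fixing $0$ and the sign may differ
on the two sides of $c$. Put
\[
D_n=\min_{c\in\Crit}|Df^n(f(c))|.
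\]
Our standing assumption is that
\begin{equation}\tag{$*$}
\sum_n D_n^{-\kappa/\ell}<\infty\qquad\text{for some }\kappa\in(0,1).
\end{equation}
The hypothesis of Bruin, Luzzatto and van Strien \cite{BLS} is the case
$\kappa=\ell/(2\ell-1)$. We shall prove their three theorems in the
following slightly stronger form.

\begin{theorem}[Invariant measures]\label{existence}
The map $f$ has an invariant probability measure that is absolutely
continuous with respect to Lebesgue measure (an \emph{acip}).
\end{theorem}

Mixing concerns one ergodic component at a time. As in \cite{BLS}, we
therefore work on a closed forward invariant set $X$ of positive Lebesgue
measure, no proper subset of which has these properties. We call such a
set \emph{irreducible}. The support of any ergodic acip is an example
(see the remark after Lemma~\ref{target}). We say that $f$ is
\emph{renormalizable} on $X$ if $X$ is a union of $d\ge2$ intervals with
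disjoint interiors that $f$ permutes cyclically. Given an acip $\mu$ on
$X$, a bounded measurable $\varphi$ and a H\"older continuous $\psi$,
write
\[
\Cor_n(\varphi,\psi)=\Bigl|\int(\varphi\circ f^n)\,\psi\,d\mu
-\int\varphi\,d\mu\int\psi\,d\mu\Bigr|.
\]

\begin{theorem}[Rates of mixing]\label{decay}
Suppose that $X$ is irreducible and that $f$ is not renormalizable on
$X$. Then $X$ carries exactly one acip $\mu$. It has support $X$, it is
mixing, and the following hold.
\begin{description}
\item[Polynomial case] With no further assumption,
$\Cor_n(\varphi,\psi)=O(n^{-p})$ for every $p>0$.
\item[Stretched exponential and exponential cases] If
$D_n^{-1}=O(e^{-\beta n^\alpha})$ for some $\beta>0$ and
$\alpha\in(0,1]$, then
$\Cor_n(\varphi,\psi)=O(e^{-\tilde\beta n^\alpha})$. Here
$\tilde\beta>0$ depends on the observables only through the H\"older
exponent of $\psi$.
\end{description}
\end{theorem}

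\begin{theorem}[Central Limit Theorem]\label{CLT}
Let $\mu$ be as in Theorem~\ref{decay}, and let $\psi$ be H\"older
continuous with $\int\psi\,d\mu=0$. Then
$n^{-1/2}\sum_{j<n}\psi\circ f^j$ converges in law to a centred normal
distribution. The variance is positive unless $\psi=u\circ f-u$ for some
$u\in L^2(\mu)$.
\end{theorem}

In \cite{BLS} the rates are expressed through auxiliary sequences
$d_n(c)$ and $b_n(c)$, where $b_n(c)\ge|Df^n(f(c))|^{-1/\ell}$. The
polynomial case and the Central Limit Theorem are stated there under
conditions on $d_n(c)$, which we do not need. The other two cases assume
$b_n(c)=O(e^{-\beta n^\alpha})$, which implies our hypothesis, and for
$\alpha<1$ they conclude with an exponent $\tilde\alpha<\alpha$. So
Theorems~\ref{existence}--\ref{CLT} contain Theorems 1--3 of \cite{BLS}.

\subsection{Techniques and earlier work}

Exponential mixing for unimodal maps goes back to Keller \& Nowicki
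\cite{KN} and Young \cite{Y92}. For the multimodal theorems we know of
two routes, both ending with Young's abstract theorem \cite{Y} on induced
Markov maps. The route of \cite{BLS} builds the induced map in three
stages, starting from binding periods, and estimates the tail of the
return time by counting itineraries. The other is due to Rivera-Letelier
\& Shen \cite{RS} and extends a method of Przytycki \& Rivera-Letelier
\cite{PR}. It uses backward contraction \cite{BRSS}, nice couples, a
shrinking theorem for pull-backs and an estimate on the total size of the
``bad'' pull-backs. It gives superpolynomial mixing assuming only
$D_n\to\infty$, with arbitrary critical orders. In particular the
polynomial case above is a result of \cite{RS}, and we do not recover the
generality of that paper.

We also end with Young's theorem, but we obtain the tail without
classifying orbits or pull-backs. Let $E_n$ be the set of points that
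have not returned by time $n$, and put
$M_n=\int_{E_n}\dist(f^n(x),\Crit)^{-\kappa}dx$. Two applications of the
Koebe principle give
\[
M_n\le C_m|E_n|+C\sum_{m\le i\le n}D_i^{-\kappa/\ell}M_{n-i},
\]
where $m$ can be taken as large as we like and $C$ does not depend on
$m$. Multiplying by a weight and summing over $n$ yields all the rates at
once. The same inequality with $E_n=I$ leads to the acip. One further
estimate, on the length of the intervals of monotonicity, is needed for
the polynomial case.

Several ingredients are adapted from earlier work. The comparison with a
critical orbit through the one-sided Koebe principle (Lemma~\ref{parent})
is the idea behind the existence proofs of Nowicki \& van Strien
\cite{NS} and Bruin \& van Strien \cite{BvS}. Negative moments play a
similar role in Chernov's growth lemmas for billiards \cite{Ch}.
Lemma~\ref{return} is a derivative form of the backward contraction of
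\cite{BRSS}. Lemma~\ref{avoid} and Proposition~\ref{laps} are versions of
\cite[Theorem 1]{Sh} and \cite[Theorem A]{RS}. Inducing at the first
return with Koebe space comes from \cite{PR}. All these statements are
proved here. We quote four general results: Ma\~n\'e's theorem, the
theorem of Kozlovski and van Strien \& Vargas on the Schwarzian
derivative, Young's theorem and Gordin's criterion. The first three
underlie \cite{BLS} as well.

\subsection{Overview of the paper}

Section~\ref{moments} proves the moment inequality.
Section~\ref{shrinking} shows that the intervals of monotonicity of $f^n$
shrink faster than any power of $n$. In Section~\ref{induced} we define
the induced map, estimate its tail and deduce the theorems.

\section{Distance to the critical set}\label{moments}

Write $x_n=f^n(x)$ and $\dc{x}=\dist(x,\Crit)$. We prove the following
bound by means of a recursive inequality that will be used again in
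Section~\ref{induced}.

\begin{proposition}\label{bounded}
If $\kappa\le t<1$, then $\sup_{n\ge0}\int_I\dc{x_n}^{-t}dx<\infty$.
\end{proposition}

\subsection{Definitions and notation}

If $I$ is an interval, we assume that $f(\partial I)\subset\partial I$
and $\Crit\cap\partial I=\emptyset$. This is the usual normalization
(cf.\ \cite[proof of Theorem I]{RS}). One continues $f$ beyond the
endpoints, without creating critical points or non-repelling cycles, so
that every new interior point eventually enters the old interval. The
acips are unaffected. We scale so that $|I|=1$, where $|\cdot|$ is
Lebesgue measure.

The letter $C$ stands for constants that depend only on $f$, $\kappa$ and
the exponent $t$. We have
\begin{equation}\label{order}
C^{-1}\dc{x}^{\ell-1}\le|Df(x)|\le C\dc{x}^{\ell-1}\qquad(x\in I).
\end{equation}
Put $a_n=D_n^{-\kappa/\ell}$. By ($*$), $D_n\to\infty$ and no critical
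point is ever mapped into $\Crit$. Hence
\[
m(\delta):=\inf\{i\ge1:\dc{c_i}\le\delta\text{ for some }c\in\Crit\}
\to\infty\qquad\text{as }\delta\to0 .
\]

A \emph{lap} of $f^n$, $n\ge1$, is a component of
$\{Df^n\ne0\}\setminus\partial I$. Let $\theta_n$ be the largest length
of a lap of $f^n$. For $x$ in a lap $Z$ of $f^n$, define
\[
\rho_n(x)=\dist\bigl(x_n,\partial f^n(Z)\bigr),\qquad
\sigma_n(x)=\rho_n(x)+\dc{x_n}.
\]
On the circle, distances in $f^n(Z)$ are measured after lifting $f^n|Z$
to the line. Since $f^{n-1}(Z)$ lies in a lap of $f$, we have
$|f^n(Z)|\le C$. For $0<r\le\rho_n(x)$, let $W_n(x,r)\subset Z$ be the
interval that $f^n$ maps onto $(x_n-r,x_n+r)$.

Call $x$ \emph{regular at time $n$} if $\rho_n(x)=|x_n-z_n|$ for an
endpoint $z$ of $Z$ outside $\partial I$. This is automatic on the
circle. On the interval it holds if $\dist(x,\partial I)>\theta_n$. It
also holds if $\sigma_n(x)<\dist(\Crit,\partial I)$, because $\partial I$
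is forward invariant.

We use two facts, in which $S$ denotes the Schwarzian derivative.
\begin{itemize}
\item[(M)] (Ma\~n\'e \cite{Ma}; see \cite[Section III.5]{MS}.) For each
neighbourhood $V$ of $\Crit$ there are $C_V,\lambda_V>0$ such that
$|Df^n(x)|\ge C_Ve^{\lambda_Vn}$ whenever $x_0,\dots,x_{n-1}\notin V$.
\item[(S)] (Kozlovski \cite{Koz}; van Strien \& Vargas
\cite[Theorem C]{vSV}.) There is a neighbourhood $V$ of $\Crit$ such that
$Sf^{n+1}(x)<0$ whenever $x_n\in V$ and $Df^{n+1}(x)\ne0$.
\end{itemize}
The second fact is trivial if $Sf<0$.

\subsection{Distortion estimates}

We first derive the two standard Koebe estimates in the form we need.

\begin{lemma}\label{koebe}
There is $K\ge1$ with the following properties. Let $0<r\le\rho_n(x)$ and
let $g$ be the inverse of $f^n|W_n(x,r)$.
\begin{enumerate}
\item[(i)] The function $\log|Dg|$ is $C/r$-Lipschitz on
$(x_n-r/2,x_n+r/2)$, and $|Df^n|$ varies by a factor at most $K$ on
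$W_n(x,r/2)$.
\item[(ii)] If $z$ is an endpoint of $W_n(x,r)$, then
$|Df^n|\ge|Df^n(z)|/K$ between $z$ and $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $V$ from (S) and a point $y$ in a lap of $f^n$. Let $k\le n$ be
minimal with $y_k,\dots,y_{n-1}\notin V$. Then $Sf^k(y)\le0$. Since $Sf$
is bounded outside $V$, the chain rule and (M) give
\[
\frac{Sf^n(y)}{Df^n(y)^2}\le
\sum_{j=k}^{n-1}\frac{Sf(y_j)}{Df^{n-j}(y_j)^2}\le2\omega^2
\]
for a constant $\omega>0$. So $u=|Dg|^{-1/2}=|Df^n\circ g|^{1/2}$
satisfies $u''=-\frac12(Sg)u\le\omega^2u$.

Let $a$ be an end of $(x_n-r,x_n+r)$, let $y'\ne a$ lie in the closure of
this interval, and let $y$ lie between $a$ and $y'$. Then
\[
u(y)\ge u(y')\,\frac{\sinh\omega|y-a|}{\sinh\omega|y'-a|}.
\]
Indeed, the difference $h(y)$ of the two sides is nonnegative at $a$ and
$y'$ and satisfies $h''\le\omega^2h$, so it has no negative minimum.
Taking for $y'$ the end opposite to $a$ gives (ii). Letting $y'\to y$,
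for both choices of $a$, gives $|u'/u|\le\omega\coth(\omega r/2)\le C/r$
on the middle half. This proves (i).
\end{proof}

The next lemma says that if $\sigma_n(x)$ is small, then long before time
$n$ the orbit came much closer than $\sigma_n(x)$ to the critical set.

\begin{lemma}\label{parent}
Let $x$ be regular at time $n$, and write $\rho=\rho_n(x)$,
$\sigma=\sigma_n(x)$. There is an integer $i$ with $m(\sigma)\le i\le n$
such that
\begin{enumerate}
\item[(a)] $\dc{x_{n-i}}\le\theta_i$;
\item[(b)] $D_i\le C\sigma^{\ell-1}|Df^{i-1}(x_{n-i+1})|$;
\item[(c)] $D_i\dc{x_{n-i}}^\ell\le C\sigma^{\ell-1}\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ be the endpoint in the definition of regularity. Since
$Df^n(z)=0$, the point $c=z_{n-i}$ is critical for some $1\le i\le n$. We
have $\dc{c_i}=\dc{z_n}\le\sigma$, so $i\ge m(\sigma)$. The interval
$J=f^{n-i}((z,x))$ joins $c$ to $x_{n-i}$ inside a lap of $f^i$, which
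gives (a).

The map $f^{i-1}$ sends $f^{n-i+1}(W_n(x,\rho))$ diffeomorphically onto
$(x_n-\rho,x_n+\rho)$, and $f(c)$ is an endpoint of its domain. By
Lemma~\ref{koebe}(ii) and \eqref{order}, every $y$ in the closure of
$f(J)$ satisfies
\[
D_i\le|Df(c_i)|\,|Df^{i-1}(f(c))|\le C\sigma^{\ell-1}|Df^{i-1}(y)|.
\]
This contains (b). Integrating over $f(J)$ gives
$D_i|f(J)|\le C\sigma^{\ell-1}\rho$. Finally, \eqref{order} applied on
the middle third of $J$ gives $|J|^\ell\le C|f(J)|$, and (c) follows.
\end{proof}

\subsection{Moment estimates}

Let $F$ be a finite, possibly empty, set disjoint from $\Crit$. Let
$\delta_0\in(0,1)$ be smaller than the distance between any two distinct
points of $\Crit\cup F\cup\partial I$. Call a measurable set $E\subset I$
\emph{$n$-saturated} if every interval $U$ in a lap of $f^n$ with
$f^n(U)\cap F=\emptyset$ is either contained in $E$ or disjoint from $E$.

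\begin{lemma}[Moment inequality]\label{main}
Let $\kappa\le t<1$, $0<\delta\le\delta_0$, $n\ge1$, and let $E$ be
$n$-saturated. Put
\[
H_i=\int_{E\cap\{\dc{x_{n-i}}\le\theta_i\}}\dc{x_{n-i}}^{-t}\,dx .
\]
Then
\begin{gather}
\int_E\dc{x_n}^{-t}dx\le C\delta^{-t}|E|
+C\sum_{m(\delta)\le i\le n}a_iH_i,\label{first}\\
\bigl|\{x\in E\text{ regular at time }n:\rho_n(x)<\delta\}\bigr|
\le C\delta^{t/\ell}\sum_{1\le i\le n}a_iH_i.\label{second}
\end{gather}
\end{lemma}

\begin{proof}
Put $s=\min(\rho_n,\delta)$. On each lap, $|s(x)-s(y)|\le|x_n-y_n|$. We
first show that
\begin{equation}\label{average}
\int_E\dc{x_n}^{-t}dx\le C\int_E\bigl(s(x)+\dc{x_n}\bigr)^{-t}dx .
\end{equation}
Each $z\in f^{-n}(\Crit)$ lies in a lap of $f^n$; put
$U_z=W_n(z,s(z)/2)$. By the choice of $\delta_0$, these intervals are
pairwise disjoint, and each is contained in $E$ or disjoint from it. On
$U_z$ we have $\dc{x_n}=|x_n-z_n|$ and $s(x)+\dc{x_n}\le2s(z)$. As $t<1$,
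Lemma~\ref{koebe}(i) gives
\[
\int_{U_z}\dc{x_n}^{-t}dx\le Cs(z)^{-t}|U_z|
\le C\int_{U_z}\bigl(s(x)+\dc{x_n}\bigr)^{-t}dx .
\]
If $\dc{x_n}<s(x)/3$, then the critical point nearest to $x_n$ is $z_n$
for some $z$ in the lap of $x$. For this point
$s(z)>\frac23s(x)>2\dc{x_n}$, so $x\in U_z$. Thus
$s(x)+\dc{x_n}\le4\dc{x_n}$ outside the intervals $U_z$, and
\eqref{average} follows.

The integrand on the right of \eqref{average} is at most $\delta^{-t}$
unless $\sigma_n(x)<\delta$. In that case it equals $\sigma_n(x)^{-t}$
and $x$ is regular. Lemma~\ref{parent} then provides $i\ge m(\delta)$
with $\dc{x_{n-i}}\le\theta_i$ and
\[
\sigma_n(x)^{-t}\le CD_i^{-t/\ell}\dc{x_{n-i}}^{-t}
\le Ca_i\dc{x_{n-i}}^{-t}.
\]
Integrating and summing over $i$ gives \eqref{first}. If $x$ is regular
and $\rho_n(x)<\delta$, the same lemma and the bound $\sigma_n\le C$
provide $i$ with $\dc{x_{n-i}}\le\theta_i$ and
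$1\le C\delta^{t/\ell}a_i\dc{x_{n-i}}^{-t}$. This gives \eqref{second}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bounded}]
Let $M_n=\int_I\dc{x_n}^{-t}dx$, and note that $M_0<\infty$. Apply
\eqref{first} with $E=I$, $F=\emptyset$ and $\delta$ so small that
$C\sum_{i\ge m(\delta)}a_i\le\frac12$. This gives
$M_n\le C\delta^{-t}+\frac12\max_{j<n}M_j$, so the sequence is bounded.
\end{proof}

\section{Shrinking of laps}\label{shrinking}

This section is devoted to the following estimate.

\begin{proposition}\label{laps}
For every $p>0$ we have $\theta_n=O(n^{-p})$.
\end{proposition}

By Proposition~\ref{bounded}, few orbits come very close to $\Crit$
before time $n$. We show that along the other orbits the derivative is
very large.

\subsection{Expansion estimates}

A \emph{return at scale $r$} is an orbit segment $x_0,\dots,x_n$, with
$n\ge1$ and $x=x_0\notin\Crit$, such that $\dc{x_0},\dc{x_n}<r$ and
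$\dc{x_j}\ge r$ for $0<j<n$. Its \emph{gain} is
\[
G=\log\bigl(r^{\ell-1}|Df^{n-1}(x_1)|\bigr).
\]

\begin{lemma}\label{return}
The infimum of the gains of returns at scale $r$ tends to $\infty$ as
$r\to0$.
\end{lemma}

\begin{proof}
Fix a large number $A$, and let $r$ be small depending on $A$. Suppose
first that $\rho_n(x)\ge Ar$. The interval $W_n(x,Ar/2)$ contains no
critical point, so on one side of $x$ it has length at most $\dc{x}$. By
Lemma~\ref{koebe}(i), $|Df^n(x)|\ge Ar/(2K\dc{x})$. Dividing by
$|Df(x)|\le C\dc{x}^{\ell-1}$ and using $\dc{x}<r$, we get $e^G\ge A/C$.

Otherwise $\sigma_n(x)<(A+1)r$, so $x$ is regular. The integer $i$ of
Lemma~\ref{parent} is at least $m((A+1)r)$, so $D_i$ is as large as we
like when $r$ is small. Part (c) of that lemma then gives
$\dc{x_{n-i}}<r$, which forces $i=n$. By part (b),
$e^G\ge D_i/(C(A+1)^{\ell-1})\ge A$.
\end{proof}

\begin{lemma}\label{avoid}
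For every $q\ge1$ there are $r_0,\lambda,C_q>0$ with the following
property. Put $r_k=8^{-qk}r_0$. If $\dc{x_j}\ge r_k$ for $0\le j<n$, then
\[
\log|Df^n(x)|\ge2^{-k}\lambda n-C_q2^k .
\]
\end{lemma}

\begin{proof}
By \eqref{order} there is $b>0$, independent of $r_0$ and $k$, such that
\begin{equation}\label{cost}
r_{k+1}^{\ell-1}\ge e^{-b}r_k^{\ell-1},\qquad
|Df(x)|\ge e^{-b}r_k^{\ell-1}\quad\text{if }\dc{x}\ge r_{k+1}.
\end{equation}
Choose $r_0$ by Lemma~\ref{return} so that all returns at scales
$r\le r_0$ have gain at least $2b$.

We claim that, for some $\lambda>0$, every return of length $n$ at scale
$r_k$ has gain
\begin{equation}\label{gain}
G\ge2^{-k}\lambda n .
\end{equation}
For $k=0$, (M) gives $G\ge\lambda'n-C'$ for some $\lambda',C'>0$.
Together with $G\ge2b$ this implies \eqref{gain}. A return at scale
$r_{k+1}$ splits into consecutive returns at scale $r_k$, with gains
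$G_1,\dots,G_h$, say. Apply the second inequality in \eqref{cost} at each
of the $h-1$ junctions, and the first inequality once. This gives
$G\ge\sum_j(G_j-b)\ge\frac12\sum_jG_j$, and \eqref{gain} follows by
induction.

We now prove the lemma by induction, with a constant $B_k$ in place of
$C_q2^k$. For $k=0$ it is (M), after decreasing $\lambda$. Consider a
segment that stays at distance at least $r_{k+1}$ from $\Crit$, and cut
it at its visits to $\{\dc{x}<r_k\}$. The inductive hypothesis applies
before the first visit and after the last one, or to the whole segment if
there is no visit. From one visit to the next, $n'$ steps later,
\eqref{cost} and \eqref{gain} show that the logarithm of the derivative
is at least $G-b\ge G/2\ge2^{-k-1}\lambda n'$. The single step at the
last visit contributes at least $(\ell-1)\log r_k-b$. So we may take
$B_{k+1}=2B_k+O(k+1)$, which gives $B_k=O(2^k)$.
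\end{proof}

\subsection{Length estimates}

\begin{proof}[Proof of Proposition~\ref{laps}]
Fix $q$, and let $Z$ be a lap of $f^n$. Choose $k$ with
$8^k\le n<8^{k+1}$, so that $r_k=O(n^{-q})$. By
Proposition~\ref{bounded}, the points with $\dc{x_j}<r_k$ for some $j<n$
have total measure $O(nr_k^\kappa)=O(n^{1-q\kappa})$. At all other points
of $Z$, Lemma~\ref{avoid} gives
$\log|Df^n|\ge\lambda n^{2/3}-C_qn^{1/3}$. Since
$\int_Z|Df^n|=|f^n(Z)|\le C$, we obtain
\[
|Z|\le O(n^{1-q\kappa})+C\exp(C_qn^{1/3}-\lambda n^{2/3}).
\]
As $q$ is arbitrary, the proposition follows.
\end{proof}

\begin{corollary}\label{scale}
For small $\delta$ we have
$\limsup_n|\{\rho_n<\delta\}|\le C\delta^{\kappa/\ell}$. In particular,
$\limsup_n\rho_n(x)>0$ for almost every $x$.
\end{corollary}

\begin{proof}
The points that are not regular at time $n$ have measure at most
$2\theta_n$. For the others, use \eqref{second} with $E=I$ and
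$t=\kappa$, together with Proposition~\ref{bounded}. The second statement
follows from Fatou's lemma.
\end{proof}

\section{The induced Markov map}\label{induced}

We now construct the map to which Young's theorem will be applied.

\begin{proposition}\label{markov}
Let $X$ be irreducible. There are an open interval $Q\subset X$, a
partition of $Q$ (mod $0$) into intervals, and a function
$R:Q\to\mathbb N$ constant on each of them, with the following
properties.
\begin{enumerate}
\item[(i)] The map $f^R$ sends each element of the partition
diffeomorphically onto $Q$.
\item[(ii)] Its inverse branches $g$ satisfy $|Dg|\le\frac12$. The
functions $\log|Dg|$ and $f^j\circ g$, $0\le j\le R$, are Lipschitz on
$Q$ with a uniform constant.
\item[(iii)] If $f$ is not renormalizable on $X$, then the values of $R$
have greatest common divisor $1$.
\end{enumerate}
The tail of $R$ satisfies the following bounds.
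\begin{description}
\item[Polynomial case] $|\{R>n\}|=O(n^{-p})$ for every $p>0$.
\item[Stretched exponential and exponential cases] If
$D_n^{-1}=O(e^{-\beta n^\alpha})$ with $\beta>0$ and $\alpha\in(0,1]$,
then $|\{R>n\}|=O(e^{-\eps n^\alpha})$ for some $\eps>0$.
\end{description}
\end{proposition}

\subsection{The base and the return time}

For an open interval $B$, let $2B$ be the concentric interval of twice
the length. The following density argument is standard (cf.\ \cite{BL}).

\begin{lemma}\label{target}
Every closed forward invariant set $X$ with $|X|>0$ contains an open
interval $B$. If $X$ is irreducible, then $B$ can be chosen so that every
open interval meeting $X$ has a subinterval that some $f^k$, $k\ge1$,
maps diffeomorphically onto $2B$.
\end{lemma}

\begin{proof}
Let $A_B$ be the set of $x$ such that, for infinitely many $n$, we have
$x_n\in B$ and $f^n$ maps an interval around $x$ diffeomorphically onto
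$2B$. This set is forward invariant, and the intervals in question shrink
to $x$ because $\theta_n\to0$. By Corollary~\ref{scale}, almost every
point lies in $A_B$ for some $B$ with rational endpoints and
$|B|<\frac14$.

Choose $B$ with $|A_B\cap X|>0$, and a density point of $X$ in $A_B$.
Arbitrarily small intervals around this point are mapped onto $B$ with
distortion at most $K$. Hence $|B\setminus X|=0$, and so $B\subset X$. If
$X$ is irreducible, then the closure of $A_B\cap X$ is $X$, which gives
the second statement.
\end{proof}

\begin{remark*}
Let $X$ be the support of an ergodic acip $\mu$. A closed forward
invariant set $X'\subset X$ with $|X'|>0$ contains an interval, so
$\mu(X')>0$. Then $\mu(X')=1$ and $X'=X$. Thus $X$ is irreducible.
\end{remark*}

Fix an irreducible set $X$ and an interval $B$ as in the lemma. Choose
$n_0$ with $K\theta_{n_0}\le|B|/2$. Periodic points of any given period
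are isolated, so there is an open interval $J\subset B$ disjoint from
$f^j(J)$ for $1\le j<n_0$. By the lemma, each open subinterval of $B$
contains an interval mapped onto $2B$, and hence a periodic point. Take
two periodic points in $J$ and let $F$ be the union of their orbits. Let
$Q$ be a component of $J\setminus F$ lying between these two points. Then
$F$ is finite and disjoint from $\Crit$, and
$\partial Q\subset F=f(F)$.

Call $n\ge1$ a \emph{good time} for $x\in Q$ if $x_n\in Q$ and $f^n$ maps
an interval around $x$ diffeomorphically onto $2B$. Define
\[
R(x)=\inf\{n:n\text{ is good for }x\},\qquad E_n=\{x\in Q:R(x)>n\}.
\]

Let $U$ be an interval in a lap of $f^n$ with $f^n(U)\cap F=\emptyset$.
For $0\le j\le n$, the interval $f^j(U)$ misses $F$, so it lies in $Q$ or
is disjoint from $Q$. It follows that, if $U$ meets $Q$, then $U\subset Q$
and all points of $U$ have the same good times up to $n$. In particular,
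$E_n$ is $n$-saturated.

If $R(x)=n$, we may take for $U$ the interval around $x$ that $f^n$ maps
onto $Q$. Then $U\subset Q$ and $R=n$ on $U$. These intervals partition
$\{R<\infty\}$, which gives (i) once we know that $|E_n|\to0$. The
corresponding inverse branch $g$, and each $f^j\circ g$, extends to $2B$.
Since $n\ge n_0$, Lemma~\ref{koebe}(i) gives
$|Dg|\le K\theta_n/|B|\le\frac12$ and $|D(f^j\circ g)|\le K/|B|$ on $B$,
as well as the Lipschitz bound for $\log|Dg|$. This is (ii).

\begin{proof}[Proof of Proposition~\ref{markov}(iii)]
Let $d$ be the greatest common divisor of the finite values of $R$. If
$n>R(x)$ is good for $x$, then $n-R(x)$ is good for $f^{R(x)}(x)$. Hence
$d$ divides every good time. Every large multiple $n$ of $d$ is a sum of
values of $R$, and so satisfies $f^n(Q)\supset Q$. Therefore the sets
\[
X_j=\overline{\textstyle\bigcup_{k\ge0}f^{j+kd}(Q)},\qquad0\le j<d,
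\]
are connected, and $f$ permutes them cyclically. Their union is $X$ by
irreducibility.

Suppose that the interiors of $X_i$ and $X_j$ meet. Then some
$f^a(Q)\cap f^b(Q)$, with $a\equiv i$ and $b\equiv j$ modulo $d$,
contains an open interval. After shrinking, this interval is a
diffeomorphic image of a subinterval of $Q$ under $f^a$, and of another
under $f^b$. It also has a subinterval that some $f^k$ maps
diffeomorphically onto $2B$. So $a+k$ and $b+k$ are both good times, and
$i=j$. Thus $f$ is renormalizable on $X$ if $d\ge2$.
\end{proof}

\subsection{Tail estimates}

Put $e_n=|E_n|$ and $M_n=\int_{E_n}\dc{x_n}^{-\kappa}dx$. We first show
that a fixed proportion of the points at large scale return within a
bounded time.

\begin{lemma}\label{loss}
For every $\eta>0$ there are $\xi>0$ and $L\ge1$ such that, for all
$n\ge1$,
\[
\xi\,|E_n\cap\{\rho_n\ge\eta\}|\le e_n-e_{n+L}.
\]
\end{lemma}

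\begin{proof}
Divide $I$, up to a finite set, into finitely many open intervals $J$
that miss $F$ and have length at most $\eta/2$. Each $J$ that meets $X$
has a subinterval mapped diffeomorphically onto $2B$ by some $f^{k(J)}$.
Let $J'$ be the part of this subinterval that is mapped onto $Q$. Put
$L=\max k(J)$ and $\xi=\min|J'|/(K|J|)$.

Let $x\in E_n$ with $\rho_n(x)\ge\eta$ and $x_n\in J$. Then $J$ meets
$X$. The component $U$ of $f^{-n}(J)$ containing $x$ is mapped onto $J$
with distortion at most $K$, and $U\subset E_n$ by saturation. The points
of $U\cap f^{-n}(J')$ have the good time $n+k(J)$. Hence
$|U\setminus E_{n+L}|\ge\xi|U|$, and we sum over the disjoint intervals
$U$.
\end{proof}

\begin{proof}[Proof of the tail bounds in Proposition~\ref{markov}]
Apply Lemma~\ref{main} with $E=E_n$ and $t=\kappa$. For $i\le n/2$ we use
$H_i\le M_{n-i}$, which holds because $E_n\subset E_{n-i}$. For $i>n/2$
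we use $H_i\le C\theta_i^\gamma$, where $\gamma=(1-\kappa)/2$. This
follows from Proposition~\ref{bounded} with exponent $\kappa+\gamma$. Put
$\tau_n=\sum_{i>n/2}a_i\theta_i^\gamma$, and let
$\delta,\eta\le\delta_0$. Inequality \eqref{first} gives, for $n\ge1$,
\begin{equation}\label{I}
M_n\le C\delta^{-\kappa}e_n+C\sum_{m(\delta)\le i\le n/2}a_iM_{n-i}
+C\tau_n .
\end{equation}
For large $n$ we have $\theta_n<\dist(Q,\partial I)$, so almost every
point of $Q$ is regular at time $n$. For such $n$, inequality
\eqref{second} and Lemma~\ref{loss} give
\begin{equation}\label{II}
e_n\le\xi^{-1}(e_n-e_{n+L})
+C\eta^{\kappa/\ell}\sum_{1\le i\le n/2}a_iM_{n-i}+C\tau_n ,
\end{equation}
where $\xi$ and $L$ depend on $\eta$.

Next we choose weights, depending on a small parameter $\eps>0$. In the
polynomial case let
\[
w(n)=(1+\eps n)^p,\qquad v_i=2^p .
\]
In the other cases $a_i=O(e^{-3\beta'i^\alpha})$ with
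$\beta'=\kappa\beta/(3\ell)$. There we require $\eps\le\beta'$ and let
\[
w(n)=e^{\eps n^\alpha},\qquad v_i=e^{\beta'i^\alpha}.
\]
In every case the following hold.
\begin{enumerate}
\item[(W1)] $w(n)\le v_iw(n-i)$ for $i\le n/2$. The numbers $v_i$ do not
depend on $\eps$, and $\sum_iv_ia_i<\infty$.
\item[(W2)] $\sum_nw(n)\tau_n\le\sum_i2i\,w(2i)a_i\theta_i^\gamma<\infty$.
In the polynomial case this uses Proposition~\ref{laps}.
\item[(W3)] $\sup_nw(n+1)/w(n)\to1$ as $\eps\to0$.
\end{enumerate}

Let $\mathcal E=\sum_{n=0}^Nw(n)e_n$ and
$\mathcal M=\sum_{n=0}^Nw(n)M_n$, and write $O(1)$ for quantities bounded
independently of $N$. Both sums are finite by Proposition~\ref{bounded}.
We fix $\delta$, $\eta$ and $\eps$ in this order.

Multiply \eqref{I} by $w(n)$ and sum. By (W1) and (W2),
\[
\mathcal M\le C\delta^{-\kappa}\mathcal E
+C\Bigl(\sum_{i\ge m(\delta)}v_ia_i\Bigr)\mathcal M+O(1).
\]
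Fix $\delta$ so that the coefficient of $\mathcal M$ on the right is at
most $\frac12$. Then $\mathcal M\le2C\delta^{-\kappa}\mathcal E+O(1)$.

Treat \eqref{II} in the same way and insert this bound for $\mathcal M$.
If $\eta$ is small enough, we obtain
\[
\mathcal E\le\xi^{-1}\sum_{n=0}^Nw(n)(e_n-e_{n+L})
+\tfrac13\mathcal E+O(1).
\]
This choice of $\eta$ fixes $\xi$ and $L$, independently of $\eps$.

Finally, by (W3), for small $\eps$ we have
\[
\sum_{n=0}^Nw(n)(e_n-e_{n+L})
\le\sum_{n=L}^N\bigl(w(n)-w(n-L)\bigr)e_n+O(1)
\le\tfrac13\xi\,\mathcal E+O(1).
\]
Hence $\mathcal E=O(1)$, and so $e_n=O(1/w(n))$. This completes the proof
of Proposition~\ref{markov}.
\end{proof}

\subsection{Proof of Theorems~\ref{existence}, \ref{decay} and \ref{CLT}}

We use Young's theorem in the following form. The sharp exponent in the
stretched exponential case is due to Gou\"ezel \cite{Gou}.

\begin{theorem*}[Young \cite{Y}; see {\cite[Proposition 2.5 and Theorem 2.7]{KKM}}]
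Suppose that $Q$ and $R$ satisfy \textup{(i)} and \textup{(ii)} of
Proposition~\ref{markov}, that the values of $R$ have greatest common
divisor $1$, and that $|\{R>n\}|=O(n^{-p})$ for some $p>1$. Then $f$ has
an acip $\mu$, carried by $\bigcup_nf^n(Q)$, whose density is bounded
away from zero on $Q$. For every H\"older $\psi$ and bounded $\varphi$,
\[
\Cor_n(\varphi,\psi)\le C_\psi\|\varphi\|_\infty\,n^{1-p}.
\]
If $|\{R>n\}|=O(e^{-\eps n^\alpha})$ with $\alpha\in(0,1]$, then
$n^{1-p}$ can be replaced by $e^{-\tilde\beta n^\alpha}$, where
$\tilde\beta>0$ depends on $\psi$ only through its H\"older exponent.
\end{theorem*}

\begin{remark*}
The cited results are stated on the tower over $f^R$, and pass to $f$ by
the projection $(x,j)\mapsto f^j(x)$. To match their hypotheses, give $Q$
the metric $2^{-s(x,y)}$, where $s(x,y)$ is the first iterate of $f^R$ at
which $x$ and $y$ lie in different elements of the partition. By (ii),
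$|f^j(x)-f^j(y)|$ is at most a constant times $2^{-s(x,y)}$ when $x,y$
lie in the same element and $0\le j\le R$. So $\log|Df^R|$ is uniformly
Lipschitz on the elements, and H\"older functions lift to H\"older
functions on the tower.
\end{remark*}

\begin{proof}[Proof of Theorem~\ref{existence}]
Divide $I$ into intervals $J$ with $\delta/4\le|J|\le\delta/2$. If
$\rho_n(x)\ge\delta$ and $x_n\in J$, then the component of $f^{-n}(J)$
containing $x$ is mapped onto $J$ with distortion at most $K$. Hence
\[
|f^{-n}(A)|\le|\{\rho_n<\delta\}|+4K|A|/\delta
\]
for every Borel set $A$. Let $\mu$ be a weak limit point of the averages
$\frac1n\sum_{j<n}f^j_*\mathrm{Leb}$. It is invariant. By
Corollary~\ref{scale}, $\mu(A)\le C\delta^{\kappa/\ell}+4K|A|/\delta$ for
all open $A$ and small $\delta$. So $\mu$ is absolutely continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{decay}]
Proposition~\ref{markov} and Young's theorem give an acip $\mu$ carried
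by $X$ with the stated rates. It is mixing because H\"older functions are
dense in $L^2(\mu)$, and its support is $X$ by irreducibility.

By Birkhoff's theorem, Lebesgue almost every point of $Q$ is
$\mu$-generic. The points of $X$ that never enter $Q$ form a closed
forward invariant proper subset of $X$, which must be Lebesgue null.
Preimages of null sets are null, so almost every point of $X$ is
$\mu$-generic. Hence $X$ carries no other acip.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{CLT}]
Let $P$ be the adjoint of $\varphi\mapsto\varphi\circ f$ on $L^2(\mu)$.
Gordin's criterion \cite{Go} states that, for ergodic $\mu$, the
conclusion of the theorem holds whenever $\sum_n\|P^n\psi\|_2<\infty$.
Young's theorem with $p=5$ gives $\|P^n\psi\|_1=O(n^{-4})$ by duality.
Since $\|P^n\psi\|_\infty\le\|\psi\|_\infty$, it follows that
$\|P^n\psi\|_2=O(n^{-2})$.
\end{proof}

\begin{thebibliography}{BRSS}

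\bibitem[BL]{BL} A. M. Blokh, M. Yu. Lyubich,
\emph{Measurable dynamics of $S$-unimodal maps of the interval},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{24} (1991), 545--573.

\bibitem[BLS]{BLS} H. Bruin, S. Luzzatto, S. van Strien,
\emph{Decay of correlations in one-dimensional dynamics},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{36} (2003), 621--646;
arXiv:math/0208114.

\bibitem[BRSS]{BRSS} H. Bruin, J. Rivera-Letelier, W. Shen, S. van Strien,
\emph{Large derivatives, backward contraction and invariant densities for
interval maps}, Invent. Math. \textbf{172} (2008), 509--533.

\bibitem[BvS]{BvS} H. Bruin, S. van Strien,
\emph{Existence of absolutely continuous invariant probability measures
for multimodal maps}, in: Global Analysis of Dynamical Systems,
Inst. Phys., Bristol, 2001.

\bibitem[Ch]{Ch} N. Chernov,
\emph{Decay of correlations and dispersing billiards},
J. Statist. Phys. \textbf{94} (1999), 513--556.

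\bibitem[Go]{Go} M. I. Gordin,
\emph{The central limit theorem for stationary processes},
Dokl. Akad. Nauk SSSR \textbf{188} (1969), 739--741.

\bibitem[Gou]{Gou} S. Gou\"ezel,
\emph{Vitesse de d\'ecorr\'elation et th\'eor\`emes limites pour les
applications non uniform\'ement dilatantes}, thesis, Orsay, 2004.

\bibitem[KN]{KN} G. Keller, T. Nowicki,
\emph{Spectral theory, zeta functions and the distribution of periodic
points for Collet--Eckmann maps},
Comm. Math. Phys. \textbf{149} (1992), 31--69.

\bibitem[KKM]{KKM} A. Korepanov, Z. Kosloff, I. Melbourne,
\emph{Explicit coupling argument for nonuniformly hyperbolic
transformations}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{149} (2019),
101--130; arXiv:1602.03795.

\bibitem[Koz]{Koz} O. S. Kozlovski,
\emph{Getting rid of the negative Schwarzian derivative condition},
Ann. of Math. \textbf{152} (2000), 743--762.

\bibitem[Ma]{Ma} R. Ma\~n\'e,
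\emph{Hyperbolicity, sinks and measure in one-dimensional dynamics},
Comm. Math. Phys. \textbf{100} (1985), 495--524.

\bibitem[MS]{MS} W. de Melo, S. van Strien,
\emph{One-Dimensional Dynamics}, Springer, Berlin, 1993.

\bibitem[NS]{NS} T. Nowicki, S. van Strien,
\emph{Invariant measures exist under a summability condition for unimodal
maps}, Invent. Math. \textbf{105} (1991), 123--136.

\bibitem[PR]{PR} F. Przytycki, J. Rivera-Letelier,
\emph{Statistical properties of topological Collet--Eckmann maps},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{40} (2007), 135--178.

\bibitem[RS]{RS} J. Rivera-Letelier, W. Shen,
\emph{Statistical properties of one-dimensional maps under weak
hyperbolicity assumptions}, Ann. Sci. \'Ec. Norm. Sup\'er. (4)
\textbf{47} (2014), 1027--1083; arXiv:1004.0230.

\bibitem[Sh]{Sh} W. Shen,
\emph{On stochastic stability of non-uniformly expanding interval maps},
Proc. London Math. Soc. \textbf{107} (2013), 1091--1134; arXiv:1107.2537.

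\bibitem[vSV]{vSV} S. van Strien, E. Vargas,
\emph{Real bounds, ergodicity and negative Schwarzian for multimodal
maps}, J. Amer. Math. Soc. \textbf{17} (2004), 749--782; erratum,
\textbf{20} (2007), 267--268.

\bibitem[Y1]{Y92} L.-S. Young,
\emph{Decay of correlations for certain quadratic maps},
Comm. Math. Phys. \textbf{146} (1992), 123--138.

\bibitem[Y2]{Y} L.-S. Young,
\emph{Recurrence times and rates of mixing},
Israel J. Math. \textbf{110} (1999), 153--188.

\end{thebibliography}

\end{document}
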